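\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,esint,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\osc}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Approximation and extension of higher order Sobolev functions]{Approximation and extension of higher order\\ Sobolev functions on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a domain in $\R^n$ is a $W^{k,p}$-extension domain, $1<p<\infty$, if and only if it satisfies the measure density condition and its Sobolev functions can be approximated by functions in $W^{k,\infty}(\R^n)$ at the natural rate. The extension property is open in $p$ wherever smooth functions are dense. For $k\ge2$ it can fail on an arbitrary compact set of exponents, it does not follow from the Morrey embedding, and it is not bi-Lipschitz invariant.
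\end{abstract}

\maketitle

\section{Introduction}

A function in $W^{k,p}(\Omega)$, $p<\infty$, can always be approximated by functions that are smooth inside $\Omega$ \cite{MS}. Approximation by globally smooth functions, or just by functions with bounded derivatives, may be impossible; see O'Farrell \cite{OF}. The positive results for rough domains mostly rest on topology or hyperbolicity. Lewis \cite{Lewis} and Koskela-Zhang \cite{KZ} treated $k=1$ in Jordan and in simply connected planar domains. Nandi-Rajala-Schultz \cite{NRS} proved that on a bounded simply connected planar domain $W^{k,\infty}(\Omega)$ is dense with respect to the seminorm $\|\nabla^ku\|_{L^p(\Omega)}$, for every $k$. For Gromov hyperbolic domains see Koskela-Rajala-Zhang \cite{KRZ1} and Nandi \cite{N}.

The other classical source of density is extension. A domain $\Omega\subset\R^n$ is a \emph{$W^{k,p}$-extension domain} if every function in $W^{k,p}(\Omega)$ is the restriction of a function in $W^{k,p}(\R^n)$. Uniform domains have this property by Jones \cite{J}. Geometric characterizations are known for simply connected planar domains when $k=1$, see \cite{BK,Sh2,KRZ2}. For finitely connected planar domains and $p>2$, Shvartsman-Zobin \cite{SZ} found one for every $k$, and it does not depend on $k$.

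In this paper we drop all assumptions on the topology and ask how far approximation is from extension. The general result here is due to Haj\l asz-Koskela-Tuominen \cite{HKT}, building on Shvartsman \cite{Sh1}. For $1<p<\infty$, a domain is an extension domain exactly when it satisfies the measure density condition
\begin{equation}\label{md}
|\Omega\cap B(x,r)|\ge c\,r^n\qquad\text{for all }x\in\Omega\text{ and }0<r\le1,
\end{equation}
and a sharp maximal function of every $u\in W^{k,p}(\Omega)$ belongs to $L^p(\Omega)$.

Much more is known when $k=1$. Koskela \cite{K1} showed that the Morrey embedding for an exponent $p>n$ implies extension for all $q>p$. For $p\ge n$, extension is equivalent to \eqref{md} together with a local Poincar\'e inequality, see Garc\'ia-Bravo-Ikonen-Zhu \cite{GIZ}. For a recent criterion of Bourgain-Brezis-Mironescu type see Mishra-Mohanta \cite{MM}. Moreover, first order extension domains are invariant under bi-Lipschitz maps \cite{HKT}. The case $k\ge2$ was left open there, and Zobin's examples for $p=\infty$ \cite{Z} indicate that it is different.

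Let $\Pol$ be the space of polynomials of degree at most $k-1$. For a ball $B$ centred in $\Omega$ we write
\[
\osc(u,B)=\inf_{P\in\Pol}\fint_{\Omega\cap B}|u-P|\,dx .
\]

\begin{theorem}\label{char}
Let $k\in\N$, $1<p<\infty$, and let $\Omega\subset\R^n$ be a domain. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Omega$ is a $W^{k,p}$-extension domain.
\item $\Omega$ satisfies \eqref{md}, and there is $C$ such that for all $u\in W^{k,p}(\Omega)$ and $t>0$ some function $v$ satisfies
\[
\|v\|_{W^{k,\infty}(\R^n)}\le t,\qquad |\{x\in\Omega:u(x)\ne v(x)\}|\le Ct^{-p}\|u\|^p_{W^{k,p}(\Omega)}.
\]
\item $\Omega$ satisfies \eqref{md}, and there is $C$ such that
\[
\sum_i r_i^{\,n-kp}\,\osc(u,B(x_i,r_i))^p\le C\|u\|_{W^{k,p}(\Omega)}^p
\]
for all $u\in W^{k,p}(\Omega)$ and all pairwise disjoint balls with $x_i\in\Omega$ and $r_i\le1$.
\end{enumerate}
\end{theorem}

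The theorem fails for $p=1$: when $k=1$, the slit disk satisfies (c) but not (a). A first consequence is that a higher order Poincar\'e inequality gives extension, and hence density, at its own exponent.

\begin{corollary}\label{poincare}
Let $1<p<\infty$ and let $\Omega$ satisfy \eqref{md}. Suppose that for some $C$ and $\Lambda$
\[
\osc(u,B(x,r))\le Cr^{k-n/p}\|\nabla^ku\|_{L^p(\Omega\cap B(x,\Lambda r))}
\]
whenever $u\in W^{k,p}(\Omega)$, $x\in\Omega$ and $r\le1$. Then $\Omega$ is a $W^{k,p}$-extension domain.
\end{corollary}

Our next result says that only a failure of density can prevent the extension property from passing to nearby exponents.

\begin{theorem}\label{open}
Let $k\in\N$, $1<p<\infty$, and let $\Omega\subset\R^n$ be a $W^{k,p}$-extension domain. There is $\eps>0$ such that $\Omega$ is a $W^{k,q}$-extension domain for all $q\in[p,p+\eps)$. For $q\in(p-\eps,p)$ it is one if and only if $C_0^\infty(\R^n)$ is dense in $W^{k,q}(\Omega)$.
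\end{theorem}

Density cannot be omitted, by Koskela's examples of removable sets \cite{K2}. In simply connected planar domains it is supplied by \cite{NRS}. The following was known for $p>2$ \cite{SZ} and for $k=1$ \cite{KRZ2}.

\begin{corollary}\label{planar}
If $\Omega\subset\R^2$ is bounded and simply connected and $k\in\N$, then the set of $p\in(1,\infty)$ for which $\Omega$ is a $W^{k,p}$-extension domain is open.
\end{corollary}

Thus, when smooth functions are dense for every $p$, the exponents for which extension fails form a closed subset of $(1,\infty)$. For $k\ge2$ every compact set occurs, and the first order results quoted above have no counterpart.

\begin{theorem}\label{example}
Let $n\ge2$, $k\ge2$, and let $\Sp\subset(1,\infty)$ be nonempty and compact. There is a bounded domain $\Omega\subset\R^n$ with the following properties for all $1<p<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
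\item $\Omega$ is a $W^{k,p}$-extension domain if and only if $p\notin\Sp$.
\item $C_0^\infty(\R^n)$ is dense in $W^{k,p}(\Omega)$. If $p>n$, every $u\in W^{k,p}(\Omega)$ agrees almost everywhere with a function in $C^{k-1,1-n/p}(\R^n)$.
\item The image of $\Omega$ under a bi-Lipschitz homeomorphism of $\R^n$, independent of $p$, is a $W^{k,p}$-extension domain.
\end{enumerate}
\end{theorem}

For instance, there is a planar domain that is a $W^{2,p}$-extension domain for every $p\in(1,\infty)$ except $p=3$. The conditions in Theorem \ref{char} are analytic rather than geometric, and Theorem \ref{example} limits what could replace them. By (ii), it is not enough to test (c) on one ball at a time, even when $p>n$. By (iii), no bi-Lipschitz invariant condition characterizes $W^{k,p}$-extension domains when $k\ge2$.

The proof of Theorem \ref{char} averages truncations of a function over many heights. This idea is due to Keith-Zhong \cite{KeZ}, see also \cite{KLVZ}. We use it in a global form that needs neither curves nor lattice operations. The domain in Theorem \ref{example} imitates a linkage of rigid plates with one degree of freedom, each joint of which is a smaller linkage. That loops can stiffen a domain for higher order spaces goes back to Zobin \cite{Z}. Linkages have also been used to realize prescribed energies in elasticity, see \cite{CS}.

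Section \ref{sec:pre} lists the known results that we need. Theorems \ref{char} and \ref{open} and their corollaries are proved in Section \ref{sec:approx}. The domain of Theorem \ref{example} is built in Section \ref{sec:constr}, and its properties are verified in Section \ref{sec:ext}.

\section{Preliminaries}\label{sec:pre}

We write $|u|_k=\max_{|\alpha|\le k}|\nabla^\alpha u|$ and norm $W^{k,p}$ by the $L^p$-norm of $|u|_k$. The Hardy-Littlewood maximal operator is denoted by $M$. It acts on functions on $\Omega$ after extension by zero.

\subsection{Approximating polynomials}

On $\Pol$ we use the norm $|P|=\max_\alpha|\nabla^\alpha P(0)|$. The following lemma is a form of \cite[Lemma 2.1]{J}.

\begin{lemma}\label{remez}
If $A\subset B(x,r)$ and $|A|\ge\eta r^n$, then every $P\in\Pol$ satisfies
\[
\sup_{B(x,r)}|\nabla^\alpha P|\le C(n,k,\eta)\,r^{-|\alpha|}\fint_A|P|.
\]
\end{lemma}

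For a bounded domain $X$ and $u\in W^{k,p}(X)$, let $P_Xu\in\Pol$ be determined by $\int_X\nabla^\alpha(u-P_Xu)=0$ for $|\alpha|\le k-1$. This operation commutes with translations and dilations. If $X$ is a $W^{k,p}$-extension domain, Rellich's theorem gives
\begin{equation}\label{poinc}
\|u-P_Xu\|_{W^{k,p}(X)}\le C\|\nabla^ku\|_{L^p(X)}.
\end{equation}
Hence, for each fixed subdomain $X'\subset X$,
\begin{equation}\label{compare}
|P_{X'}u-P_Xu|\le C\|\nabla^ku\|_{L^p(X)} .
\end{equation}
Bounded Lipschitz domains are extension domains \cite[Chapter VI]{St}. Finite unions of them with disjoint closures also admit bounded extension operators, as one sees by using cut-off functions.

\subsection{Traces}

On an extension domain, the open mapping theorem provides extensions with comparable norm. By \cite[Theorem 2]{HKT}, every $W^{k,p}$-extension domain with $p<\infty$ satisfies \eqref{md}. For $x\in\Omega$ put
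\[
u^\sharp(x)=\sup_{0<r\le1}r^{-k}\osc(u,B(x,r)).
\]

\begin{theorem}[Shvartsman \cite{Sh1}]\label{shv}
Let $\Omega$ satisfy \eqref{md} and let $1<q<\infty$. If $u,u^\sharp\in L^q(\Omega)$, then $u$ has an extension whose $W^{k,q}(\R^n)$-norm is at most $C(\|u\|_{L^q(\Omega)}+\|u^\sharp\|_{L^q(\Omega)})$.
\end{theorem}

In \cite{Sh1} the supremum runs over all radii and the integral is normalized by the measure of the whole ball. The radii above $1$ then contribute at most $CMu$, so the two formulations are equivalent.

\section{Approximation}\label{sec:approx}

For a measurable function $u$ on $\Omega$ and $t>0$ define
\[
\ell(u,t)=\inf\big\{|\{x\in\Omega:u(x)\ne v(x)\}|:\|v\|_{W^{k,\infty}(\R^n)}\le t\big\}.
\]
The infimum is attained, by the Arzel\`a-Ascoli theorem and Fatou's lemma. The inequality in Theorem \ref{char}(b) reads
\begin{equation}\label{weak}
\ell(u,t)\le C_0t^{-p}\|u\|^p_{W^{k,p}(\Omega)}\qquad\text{for all }u\in W^{k,p}(\Omega),\ t>0 .
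\end{equation}
We begin with the truncation argument of Calder\'on-Zygmund \cite{CZ}.

\begin{lemma}\label{trunc}
If $\Omega$ satisfies \eqref{md} and $u\in L^p(\Omega)$, then
\[
\ell(u,Ct)\le|\{x\in\Omega:u^\sharp(x)>t\}|+Ct^{-p}\|u\|_{L^p(\Omega)}^p .
\]
\end{lemma}

\begin{proof}
Let $H$ be the set of Lebesgue points $x\in\Omega$ with $u^\sharp(x)\le t$ and $Mu(x)\le t$. The measure of $\Omega\setminus H$ is bounded by the right-hand side.

For $x\in H$ and $r\le1$ let $P_{x,r}$ attain the infimum in $\osc(u,B(x,r))$. By \eqref{md} and Lemma \ref{remez},
\[
|\nabla^\alpha(P_{x,r}-P_{x,r/2})(x)|\le Ctr^{k-|\alpha|},\qquad|\nabla^\alpha P_{x,1}(x)|\le Ct .
\]
So $P_{x,2^{-i}}$ converges to some $P_x\in\Pol$ with $|\nabla^\alpha P_x(x)|\le Ct$ and
\[
\fint_{\Omega\cap B(x,r)}|u-P_x|\le Ctr^k\qquad\text{for }r\le1 .
\]
In particular $P_x(x)=u(x)$.

If $x,y\in H$ and $r=|x-y|\le\frac12$, then $B(x,r)\subset B(y,2r)$, and Lemma \ref{remez} gives $|\nabla^\alpha(P_x-P_y)(x)|\le Ctr^{k-|\alpha|}$. For $r>\frac12$ the same estimate follows from the bounds on the coefficients. Whitney's extension theorem \cite[Chapter VI, Theorem 4]{St}, applied on the closure of $H$, yields $v$ with $\|v\|_{W^{k,\infty}(\R^n)}\le Ct$ and $v=u$ on $H$.
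\end{proof}

Assume now \eqref{weak}, and let $u\in W^{k,p}(\Omega)$. For $j\in\Z$ let $v_j$ attain $\ell(u,2^j)$, and set
\[
A_j=\bigcup_{l\ge j}\{x\in\Omega:u(x)\ne v_l(x)\},\qquad g=\sup_{j\in\Z}2^j\chi_{A_j}.
\]
The sets $A_j$ decrease, and by \eqref{weak}
\begin{equation}\label{apriori}
|A_j|\le\sum_{l\ge j}\ell(u,2^l)\le C2^{-jp}\|u\|^p_{W^{k,p}(\Omega)}.
\end{equation}
So $g$ is in weak $L^p$. The main step is to improve this. It does not use \eqref{md}.

\begin{proposition}\label{improve}
If \eqref{weak} holds with $1<p<\infty$, there are $\eps\in(0,p-1]$ and $C$, depending only on $p$ and $C_0$, such that
\[
\|g\|_{L^q(\Omega)}\le C\|u\|_{W^{k,q}(\Omega)}
\]
whenever $|q-p|<\eps$ and $u\in W^{k,p}(\Omega)\cap W^{k,q}(\Omega)$.
\end{proposition}

\begin{proof}
Let $N\ge2$ be an integer to be chosen, and let $\eps=\min\{1/(2N),p-1\}$. Fix $j\in\Z$ and put
\[
w=\frac1N\sum_{i=N+1}^{2N}(v_{j+i}-v_{j-i}).
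\]
On $\Omega$ this function vanishes outside $A_{j-2N}$, so it belongs to $W^{k,p}(\Omega)$. Let $v$ attain $\ell(w,2^{j-1})$. The function $v+\frac1N\sum_iv_{j-i}$ has norm at most $2^j$, and it equals $u$ at the points of $\Omega\setminus A_{j+N}$ where $v=w$. Applying \eqref{weak} to $w$ we get
\begin{equation}\label{step}
\ell(u,2^j)\le2^pC_02^{-jp}\int_\Omega|w|_k^p+|A_{j+N}|.
\end{equation}

For $|\alpha|\le k$ we have $\nabla^\alpha v_l=\nabla^\alpha u$ almost everywhere in $\Omega\setminus A_l$. Therefore
\[
\nabla^\alpha(v_{j+i}-v_{j-i})=\chi_{A_{j-i}\setminus A_{j+i}}\nabla^\alpha u+\chi_{A_{j+i}}\nabla^\alpha v_{j+i}-\chi_{A_{j-i}}\nabla^\alpha v_{j-i}
\]
almost everywhere in $\Omega$. It follows that
\[
|w|_k\le\chi_{R_j}|u|_k+\frac{h_j}N,\quad\text{where}\quad R_j=A_{j-2N}\setminus A_{j+2N},\quad h_j=\sum_{|l-j|\le2N}2^l\chi_{A_l}.
\]
Almost everywhere on $R_j$ we have $h_j\ge2^{j-2N}$ and $|u|_k\le2^{j+2N}$. So at such a point either $|u|_k\le h_j/N$, or $|u|_k$ is comparable to $2^j$ with constants depending only on $N$. Since $h_j$ is at most twice its largest term,
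\[
|w|_k^p\le4^pN^{-p}\sum_{|l-j|\le2N}2^{lp}\chi_{A_l}+C_N2^{j(p-q)}|u|_k^q\chi_{R_j}.
\]
Write $a_j=2^{jq}|A_j|$ and $C_1=8^pC_0$. As $2N|q-p|\le1$, \eqref{step} gives
\begin{equation}\label{rec}
2^{jq}\ell(u,2^j)\le2C_1N^{-p}\sum_{|l-j|\le2N}a_l+2^{-N}a_{j+N}+C_N\int_{R_j}|u|_k^q .
\end{equation}

We do not yet know that $\sum_ja_j$ is finite, so we insert weights. For $R>0$ let $\omega_j=\min\{1,2^{(R-|j|)/N}\}$, and note that $\omega_j\le2^{|j-l|/N}\omega_l$. By \eqref{apriori}, $a_j\le C_u2^{|j|/(2N)}$, and so $S=\sum_j\omega_ja_j<\infty$. The first inequality in \eqref{apriori} and the bound $q-1/N\ge1/2$ give
\[
S\le\sum_{h\ge0}2^{-h(q-1/N)}\sum_j\omega_j2^{jq}\ell(u,2^j)\le4\sum_j\omega_j2^{jq}\ell(u,2^j).
\]
Each point lies in at most $4N$ of the sets $R_j$. Thus \eqref{rec} yields
\[
S\le4\big(40C_1N^{1-p}+2^{1-N}\big)S+C_N\|u\|^q_{W^{k,q}(\Omega)} .
\]
Since $p>1$, we can fix $N$ so that the coefficient of $S$ is at most $1/2$. We absorb that term and let $R\to\infty$. The claim follows because $\int g^q\le\sum_ja_j$.
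\end{proof}

\begin{lemma}\label{sharp}
If $\Omega$ also satisfies \eqref{md}, then $u^\sharp\le CMg$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$ with $x\in\Omega$ and $r\le1$. Call $j$ admissible if $|A_j\cap B|\le\frac12|\Omega\cap B|$. All large $j$ are admissible, and the other $j$ satisfy $2^j\le2\fint_{\Omega\cap B}g$. Hence the infimum of $2^j$ over admissible $j$ is at most $4\fint_{\Omega\cap B}g$.

Fix an admissible $j$. For $l\ge j$ the function $v_l-v_j$ vanishes on $(\Omega\cap B)\setminus A_j$, a set of measure at least $cr^n/2$. On $B$ it differs from its Taylor polynomial of degree $k-1$ by at most $C2^lr^k$. Applying Lemma \ref{remez} to that polynomial, we get $|v_l-v_j|\le C2^lr^k$ on $B$.

For almost every $y\in\Omega\cap B$ there is a smallest $l\ge j$ with $y\notin A_l$. Then $u(y)=v_l(y)$ and $2^l\le2^j+2g(y)$. So the Taylor polynomial $P\in\Pol$ of $v_j$ at $x$ satisfies
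\[
|u(y)-P(y)|\le Cr^k(2^j+g(y)).
\]
Averaging, and taking the infimum over $j$, gives $\osc(u,B)\le Cr^k\fint_{\Omega\cap B}g\le Cr^kMg(x)$.
\end{proof}

Proposition \ref{improve}, Lemma \ref{sharp}, the maximal theorem and Theorem \ref{shv} together give the following. If \eqref{md} and \eqref{weak} hold and $|q-p|<\eps$, then every $u\in W^{k,p}(\Omega)\cap W^{k,q}(\Omega)$ has an extension $\tilde u$ with
\begin{equation}\label{ext}
\|\tilde u\|_{W^{k,q}(\R^n)}\le C\|u\|_{W^{k,q}(\Omega)} .
\end{equation}
By weak compactness, the same holds for all $u$ in the closure $Z_q$ of $W^{k,p}(\Omega)\cap W^{k,q}(\Omega)$ in $W^{k,q}(\Omega)$.

\begin{proof}[Proof of Theorem \ref{char}]
Assume (a). Then \eqref{md} holds. If $\tilde u$ extends $u$, the Poincar\'e inequality on the ball gives $\osc(u,B(x,r))\le Cr^{k-n/p}\|\nabla^k\tilde u\|_{L^p(B(x,r))}$. Summing over the balls proves (c).

Assume (c). By the $5r$-covering lemma, $\{u^\sharp>t\}$ is covered by balls $B(x_i,5r_i)$ such that the balls $B(x_i,r_i)$ are disjoint and $\osc(u,B(x_i,r_i))>tr_i^k$. Hence $|\{u^\sharp>t\}|\le Ct^{-p}\|u\|^p_{W^{k,p}(\Omega)}$, and Lemma \ref{trunc} gives (b).

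Finally, (b) implies (a) by \eqref{ext} with $q=p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poincare}]
The hypothesis gives $(u^\sharp)^p\le CM(|\nabla^ku|^p)$. The weak type $(1,1)$ inequality for $M$ and Lemma \ref{trunc} yield condition (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
By Theorem \ref{char}, every function in $Z_q$ extends when $|q-p|<\eps$. If $q\ge p$, the functions in $W^{k,q}(\Omega)$ with bounded support are dense and lie in $W^{k,p}(\Omega)$, so $Z_q=W^{k,q}(\Omega)$. If $q<p$, the same equality holds when $C_0^\infty(\R^n)$ is dense. Conversely, extension always implies density.
\end{proof}

\begin{proof}[Proof of Corollary \ref{planar}]
Let $\Omega$ be a $W^{k,p}$-extension domain and let $p-\eps<q<p$. By \eqref{ext} and Rellich's theorem, \eqref{poinc} holds on $\Omega$ with exponent $q$ for all functions in $Z_q$. Hence $\{\nabla^kv:v\in Z_q\}$ is closed in $L^q$. Since $W^{k,\infty}(\Omega)\subset Z_q$, \cite[Theorem 1.1]{NRS} shows that this set contains $\nabla^ku$ for every $u\in W^{k,q}(\Omega)$. Thus $u\in Z_q+\Pol=Z_q$. The exponents above $p$ are covered by Theorem \ref{open}.
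\end{proof}

\section{Construction of the domain}\label{sec:constr}

From now on $n,k\ge2$ and $\Sp$ are fixed. We write $B_t=B(0,t)$, $x=(x_1,x')$, and $\mathbf e_1$ for the first basis vector. Let
\[
\Gamma^\pm=\{x:|x'|<\pm x_1\},\qquad\Gamma=\Gamma^+\cup\Gamma^- .
\]
For $P\in\Pol$, let $s(P)$ be the coefficient of $x_1^{k-1}$, and put
\[
\varrho(P)=|P-s(P)x_1^{k-1}|,\qquad[P]_z=\max_{|\alpha|\le k-2}|\nabla^\alpha P(z)| .
\]
Then $[P]_0\le\varrho(P)$. The constants $C_*$ and $c_*$ below depend only on $n$ and $k$.

The domain consists of plates, on each of which a function of small energy is close to a polynomial. Two plates meet at joints that look like $\Gamma$ from far away. Across a joint, the polynomial will be able to jump cheaply only by a multiple of $x_1^{k-1}$, in coordinates centred at the joint. A jump across one joint will then determine the jumps across all the smaller joints inside it.

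\subsection{A graph with one degree of freedom}

For $0\le j\le k$ let $t_j=j/(4k)$ and $H_j=(x_1-t_j)^{k-1}$. These $k+1$ polynomials lie in a space of dimension $k$, and any $k$ of them are independent. So up to a factor there is exactly one linear relation between them,
\[
H_0=\sum_{j=1}^kc_jH_j,\qquad\text{and all }c_j\ne0 .
\]
Set $c_0=1$. Given $L\in\N$, take vertices $0,1,\dots,2L$ and join them by the following oriented \emph{hinges}.
\begin{itemize}
\item For $0\le i\le2L-2$, a hinge of type $0$ goes from $i$ to $i+2$.
\item For $0\le i<L$, a hinge of type $1$ goes from $2i$ to $2i+1$.
\item For $0\le i<L$, a path of $k-1$ hinges, of types $2,\dots,k$, goes from $2i+1$ to $2i+2$ through $k-2$ new vertices.
\end{itemize}
This graph is a subdivided strip of triangles. It is planar, with $0$ and $2L$ on the outer face.

The hinges of nonzero type form a path through all vertices. Each hinge of type $0$ closes a cycle with this path, and the cycle contains exactly one hinge of each type. Hence there are polynomials $\Pi_a$, indexed by the vertices, such that
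\begin{equation}\label{flex}
\Pi_0=0,\qquad\Pi_{2L}=x_1^{k-1},\qquad\Pi_b-\Pi_a=\frac{c_j}LH_j\ \text{ for each hinge $(a,b)$ of type $j$}.
\end{equation}
Conversely, suppose that polynomials $P_a\in\Pol$ satisfy $P_b-P_a\in\R H_j$ for each hinge $(a,b)$ of type $j$. On each of the above cycles the increments are then a common multiple of those in \eqref{flex}. Consecutive cycles share a hinge, so
\begin{equation}\label{unique}
P_a=P_0+\gamma\Pi_a\quad\text{for some $\gamma\in\R$ and all $a$}.
\end{equation}

\subsection{Joints}

Fix distinct points $y_0,\dots,y_n$ in $\{x_1=0\}\cap B_{1/4}$ such that $y_1,\dots,y_n$ are affinely independent. Let $\hat y_0=y_0+\mathbf e_1/(8k)$, and $\hat y_i=y_i$ for $i\ge1$.

Suppose $P\in\Pol$ and $[P]_{y_i}=0$ for $1\le i\le n$. The derivatives of $P$ of order $k-2$ are affine, so they vanish on $\{x_1=0\}$. Thus $\partial_1^{k-1}P$ is the only derivative of order $k-1$ that can be nonzero, and $[P]_{y_1}=0$ forces $P\in\R x_1^{k-1}$. If also $[P]_{\hat y_0}=0$, then $P=0$. By equivalence of norms and translation,
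\begin{equation}\label{hinge}
\varrho(P)\le C_*\sum_{i=0}^n[P]_{y_i+\xi},\qquad|P|\le C_*\sum_{i=0}^n[P]_{\hat y_i+\xi}
\end{equation}
for all $P\in\Pol$ and $\xi\in\{x_1=0\}\cap B_1$.

Let $K$ be a large integer and $\lambda$ a large multiple of $K$, both to be fixed below. We use two values of $L$, namely $L=1$ and $L=\lambda/K$. Put $\nu=\lfloor c_*\lambda^{n-1}/L\rfloor$. If $c_*K\ge1$, then $\nu L\ge c_*\lambda^{n-1}/2$.

There are fewer than $(k+2)L$ hinges. So for small $c_*$ we can assign $\nu$ points $\xi$ to each hinge, all at mutual distance at least $10/\lambda$ and lying in $\{x_1=0\}\cap B_\delta$, where $\delta=\delta(n,k)$ is small. Replace each hinge of type $j$ by $(n+1)\nu$ parallel \emph{edges} $e$, indexed by its points $\xi$ and by $0\le i\le n$, and define
\[
z_e=t_j\mathbf e_1+y_i+\xi,\qquad\hat z_e=t_j\mathbf e_1+\hat y_i+\xi,\qquad\theta_e=c_j/L .
\]
If $\delta$ is small and $\lambda$ is large, the \emph{joints} $z_e$ lie in $B_{3/4}$ at mutual distance at least $10/\lambda$, and so do the $\hat z_e$. For small $c_*$ there are at most $\lambda^{n-1}$ edges.

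\begin{lemma}\label{algebra}
Given $P_a\in\Pol$ for each vertex $a$, write $D=P_{2L}-P_0$, and $D_e=P_b-P_a$ for an edge $e=(a,b)$. For $1<p<\infty$,
\begin{align}
\varrho(D)&\le C_*L\lambda^{-(n-1)/p}\Big(\sum_e[D_e]_{z_e}^p\Big)^{1/p},\label{alg1}\\
|D|&\le C_*L\lambda^{-(n-1)/p}\Big(\sum_e[D_e]_{\hat z_e}^p\Big)^{1/p},\label{alg2}\\
|s(D_e)-\theta_es(D)|&\le C(n,k,L,\lambda)\sum_{e'}[D_{e'}]_{z_{e'}} .\label{alg3}
\end{align}
\end{lemma}

\begin{proof}
The polynomial $D$ is the sum of the increments over the $L$ hinges $(2i,2i+2)$, which have type $0$. Apply \eqref{hinge} to each increment and average over the $\nu$ points $\xi$ of the hinge. This gives $\varrho(D)\le C_*\nu^{-1}\sum[D_e]_{z_e}$, where the sum has $(n+1)\nu L$ terms. H\"older's inequality and $\nu L\ge c_*\lambda^{n-1}/2$ give \eqref{alg1}. The proof of \eqref{alg2} is the same.

Both sides of \eqref{alg3} are seminorms of the family $(P_a)$, which ranges over a finite dimensional space. If the right-hand side vanishes, then $D_e\in\R H_j$ for every edge of type $j$. In that case the left-hand side vanishes by \eqref{flex} and \eqref{unique}.
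\end{proof}

We now fix $K$ so that $K\ge2C_*$, with $C_*$ as in Lemma \ref{algebra}, $c_*K\ge1$, and $K|c_j|\ge2$ for all $j$. Define
\[
\mu_e=\lambda^{1-n/p}\theta_e,\qquad\Theta(p)=\sum_e|\mu_e|^p=\lambda^{-n}\sum_e(\lambda|\theta_e|)^p .
\]
Since $\lambda|\theta_e|\ge2$, the derivative of $\log_2\Theta$ is at least $1$. It is also bounded above. Write $\Theta_1$ for the case $L=1$ and $\Theta_2$ for $L=\lambda/K$. Then
\[
\Theta_1(q)\ge\tfrac12c_*\lambda^{q-1},\qquad\Theta_2(q)\le\lambda^{-1}\big(K\max_j|c_j|\big)^q .
\]
As $\Sp\subset(1,\infty)$ is compact, we can fix $\lambda$ so large that
\begin{equation}\label{sep}
\Theta_2(q)<1<\Theta_1(q)\qquad\text{for all }q\in\Sp .
\end{equation}

\subsection{Patterns}

Put $f_e(x)=z_e+x/\lambda$. The closures of the balls $f_e(B_4)$ are disjoint and lie in $B_1$.

We use the following elementary fact. Given two ordered families of equally many disjoint closed balls in $B_1$, there is a diffeomorphism of $\R^n$ that is the identity outside $B_1$ and takes each ball of the first family onto the corresponding ball of the second by a map $x\mapsto a+bx$ with $b>0$. Indeed, one shrinks the balls, translates them one at a time along paths avoiding the others, and expands them again. This is possible since $n\ge2$.

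\begin{lemma}\label{pattern}
For each of the two graphs there is an open set $G\subset\R^n$, with one component $G_a$ for each vertex $a$, such that the following hold.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $G\setminus B_1=\Gamma\setminus B_1$, with $\Gamma^-\setminus B_1\subset G_0$ and $\Gamma^+\setminus B_1\subset G_{2L}$.
\item For each edge $e=(a,b)$ we have $G\cap f_e(B_4)=f_e(\Gamma\cap B_4)$, with $f_e(\Gamma^-\cap B_4)\subset G_a$ and $f_e(\Gamma^+\cap B_4)\subset G_b$.
\item The sets $X_a=(G_a\cap B_4)\setminus\bigcup_ef_e(\overline B_1)$ are Lipschitz domains with disjoint closures.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the graph, with its parallel edges, by polygonal arcs in $B_{1/2}\cap(\R^2\times\{0\})$. Add disjoint arcs from $0$ and $2L$ to infinity that follow the negative and the positive $x_1$-axis outside $B_{1/2}$. Bend each edge so that it contains a short segment traversed in the direction $\mathbf e_1$, and cut it at the midpoint of that segment. The drawing falls apart into one tree for each vertex.

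Thicken the trees to Lipschitz domains whose closures meet only at the cut points. Near each cut point, let the two domains be the halves of a translate of $\Gamma$. Widen the two unbounded arcs to $\Gamma^\pm$ outside $B_{3/4}$. Finally, use the fact above to take small balls around the cut points onto the balls $f_e(B_4)$.
\end{proof}

We call these two sets $G$ the first ($L=1$) and the second ($L=\lambda/K$) \emph{pattern}.

\subsection{The domain}

Choose $q_m\in\Sp$, $m\ge1$, so that every point of $\Sp$ is the limit of a subsequence. By \eqref{sep} there is $\tau_m\in(0,1)$ such that
\[
\kappa_m(p)=\tau_m\log_2\Theta_1(p)+(1-\tau_m)\log_2\Theta_2(p)
\]
vanishes at $p=q_m$. Then
\begin{equation}\label{kappa}
|p-q_m|\le|\kappa_m(p)|\le C|p-q_m| .
\end{equation}

Fix $m$. To generation $j\ge0$ we assign the first pattern if $\lfloor(j+1)\tau_m\rfloor>\lfloor j\tau_m\rfloor$, and the second pattern otherwise. Let $\Theta^{(j)}$ be the corresponding value $\Theta_1(p)$ or $\Theta_2(p)$. Among any $l$ consecutive generations, the number that use the first pattern differs from $\tau_ml$ by less than $1$. Therefore
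\begin{equation}\label{prod}
C^{-1}2^{l\kappa_m(p)}\le\Theta^{(j)}\cdots\Theta^{(j+l-1)}\le C2^{l\kappa_m(p)},
\end{equation}
with $C$ independent of $m$, $j$ and $l$.

A \emph{word} of length $|w|=j\le m$ is a sequence $w=e_0\dots e_{j-1}$, where $e_i$ is an edge of the pattern of generation $i$. Put $f_w=f_{e_0}\circ\dots\circ f_{e_{j-1}}$, and let $f_\emptyset$ be the identity. The balls $f_w(B_4)$ of a given generation are disjoint, and $f_{we}(B_4)\subset f_w(B_1)$.

Start from $V_0=B_8\setminus(\overline B_4\setminus\Gamma)$. Suppose that $j<m$ and that $V_j\cap f_w(B_4)=f_w(\Gamma\cap B_4)$ for all $|w|=j$. We obtain $V_{j+1}$ by replacing each of these pieces by $f_w(G\cap B_4)$, where $G$ is the pattern of generation $j$. By (G1) this changes nothing outside the balls $f_w(B_1)$, and by (G2) the process can be continued. At the end we fill in the last joints and set
\[
U_m=V_m\cup\bigcup_{|w|=m}f_w(B_1).
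\]
Since both graphs are connected, so is $U_m$.

Let $\Omega_0=B(\mathbf e_1,1)$ and $g_m(x)=2^{-m}\mathbf e_1+2^{-m-6}x$. The balls $g_m(B_8)$ are disjoint, lie in $\Omega_0$, and accumulate only at $0\in\partial\Omega_0$. We define
\[
\Omega=\Omega_0\setminus\bigcup_{m\ge1}g_m(B_8\setminus U_m).
\]

We also need a deformed copy of $\Omega$. For each pattern $G$, take a diffeomorphism $\Phi$ that is the identity outside $B_1$ and is the translation by $\hat z_e-z_e$ on each $f_e(B_4)$. Then $\Phi(G)$ satisfies Lemma \ref{pattern} with $\hat f_e(x)=\hat z_e+x/\lambda$ in place of $f_e$. Let $\hat U_m$ and $\hat\Omega$ be built in the same way from the two patterns $\Phi(G)$.

\begin{lemma}\label{bilip}
A bi-Lipschitz homeomorphism of $\R^n$ maps $\Omega$ onto $\hat\Omega$.
\end{lemma}

\begin{proof}
Fix $m$ and start from the identity map. Before step $j<m$, the map equals the translation $\hat f_w\circ f_w^{-1}$ on $f_w(B_4)$ for each $|w|=j$. Replace it there by $\hat f_w\circ\Phi\circ f_w^{-1}$, with $\Phi$ belonging to generation $j$. After $m$ steps we have a diffeomorphism that takes $U_m$ onto $\hat U_m$ and is the identity outside $B_1$. Each value of its differential is a value of $D\Phi$ for one of the two patterns. So these maps are uniformly bi-Lipschitz. Conjugate them by $g_m$ and glue them to the identity.
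\end{proof}

\section{Extension}\label{sec:ext}

Fix $1<p<\infty$. Until the proof of Theorem \ref{example} we also fix $m$ and $u\in W^{k,p}(U_m)$, and we write
\[
E=\|\nabla^ku\|_{L^p(U_m)},\qquad\kappa=\kappa_m(p),\qquad\sigma=k-n/p .
\]
Constants, including those in $O(\cdot)$, may depend on $p$ and on the patterns. They do not depend on $m$, $u$ or words. Everything below except Lemma \ref{jumps}(a),(b), Lemma \ref{fill}(b) and Lemma \ref{bad} is meant for $\hat U_m$ as well.

\subsection{Jumps}

Put $u_w=\lambda^{|w|\sigma}u\circ f_w$. This normalization preserves the $L^p$-norm of the derivatives of order $k$. For $|w|<m$ let $X^w=\bigcup_aX_a$, taken from the pattern of generation $|w|$. For $|w|=m$ let $X^w$ be the Lipschitz domain $(\Gamma\cup B_1)\cap B_4$. Let $Y=U_m\setminus\overline B_1$, which is a Lipschitz domain independent of $m$. Set
\[
\eps_w=\|\nabla^ku_w\|_{L^p(X^w)},\qquad\eps_*=\|\nabla^ku\|_{L^p(Y)} .
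\]
Each point lies in at most two of the sets $Y$ and $f_w(X^w)$, so $\eps_*^p+\sum_w\eps_w^p\le2E^p$.

With $T^\pm=\Gamma^\pm\cap(B_4\setminus\overline B_1)$, define the \emph{jump} at $w$ by
\[
J_w=P_{T^+}u_w-P_{T^-}u_w\in\Pol .
\]
For $|w|<m$ let $P_{w,a}=P_{X_a}u_w$. Let $D_w$ and $D_{w,e}$ be the increments of this family, as in Lemma \ref{algebra}. For an edge $e=(a,b)$ we have $f_e(T^-)\subset X_a$ and $f_e(T^+)\subset X_b$. Also $T^-\subset X_0$ and $T^+\subset X_{2L}$. So \eqref{compare} gives
\begin{equation}\label{link}
J_w=D_w+O(\eps_w),\qquad J_{we}=\lambda^\sigma D_{w,e}\circ f_e+O(\eps_w).
\end{equation}
The domains $Y$ and $X^w$, $|w|=m$, are connected and contain both $T^+$ and $T^-$. Hence
\begin{equation}\label{ends}
|J_\emptyset|\le C\eps_*,\qquad|J_w|\le C\eps_w\quad\text{for }|w|=m .
\end{equation}

\begin{lemma}\label{jumps}
\begin{enumerate}[label=\textup{(\alph*)}]
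\item If $|\kappa|\ge\kappa_0>0$, then $\sum_w|J_w|^p\le C(\kappa_0)E^p$.
\item For every value of $\kappa$ we have $\sup_w|J_w|\le CE$.
\item With $\hat U_m$ in place of $U_m$, we always have $\sum_w|J_w|^p\le CE^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the chain rule and \eqref{link},
\begin{equation}\label{jet}
[D_{w,e}]_{z_e}\le\lambda^{k-2}[D_{w,e}\circ f_e]_0\le\lambda^{-2+n/p}\varrho(J_{we})+C\eps_w .
\end{equation}
Insert this into \eqref{alg1}. Since $C_*L\lambda^{-2+1/p}\le C_*/K\le\frac12$, we get
\[
\varrho(J_w)\le\frac12\Big(\sum_e\varrho(J_{we})^p\Big)^{1/p}+C\eps_w\qquad\text{for }|w|<m .
\]
Take the $\ell^p$-norm over the finitely many words, use \eqref{ends}, and absorb. The result is
\begin{equation}\label{stiff}
\sum_w\varrho(J_w)^p\le CE^p .
\end{equation}
For $\hat U_m$, the same argument with \eqref{alg2} and with $|\cdot|$ in place of $\varrho$ proves (c).

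It remains to estimate $s_w=s(J_w)$. We have $s(D\circ f_e)=\lambda^{1-k}s(D)$. So \eqref{link}, \eqref{alg3}, \eqref{jet} and \eqref{stiff} give
\begin{equation}\label{gear}
s_{we}=\mu_es_w+\eta_{we},\qquad\sum_{w,e}|\eta_{we}|^p\le CE^p .
\end{equation}
Let $\Sigma_j=(\sum_{|w|=j}|s_w|^p)^{1/p}$. By \eqref{gear},
\[
\big|\Sigma_{j+1}-(\Theta^{(j)})^{1/p}\Sigma_j\big|\le\eta_j,\qquad\text{where }\sum_j\eta_j^p\le CE^p .
\]
By \eqref{ends}, $\Sigma_0+\Sigma_m\le CE$. Iterating forwards from $0$ and backwards from $m$, and using \eqref{prod}, we obtain
\begin{align*}
\Sigma_j&\le C2^{\kappa j/p}E+C\sum_{i<j}2^{\kappa(j-i)/p}\eta_i,\\
\Sigma_j&\le C2^{-\kappa(m-j)/p}E+C\sum_{i\ge j}2^{-\kappa(i-j)/p}\eta_i .
\end{align*}
We use the first estimate if $\kappa\le-\kappa_0$ and the second if $\kappa\ge\kappa_0$. Young's inequality gives $\sum_j\Sigma_j^p\le C(\kappa_0)E^p$, which proves (a).

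If $\kappa\ge1$, then (b) follows from (a). Let $\kappa<1$. Each value of $\mu_e$ is shared by at least three edges, so $|\mu_e|^p\le\Theta^{(j)}/3$ in generation $j$. By \eqref{prod}, any product of the $|\mu_e|^p$ over $l$ consecutive generations is at most $C(2/3)^l$. Iterating \eqref{gear} along a word now gives $|s_w|\le CE$.
\end{proof}

\subsection{Filling the holes}

Fix $\chi\in C_0^\infty(B_3)$ with $\chi=1$ on $B_2$.

\begin{lemma}\label{fill}
The function $u$ has an extension $\tilde u\in W^{k,p}(B_8)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|\nabla^k\tilde u\|_{L^p(B_8)}^p\le CE^p+C\sum_w|J_w|^p$.
\item If $p>n$, then $\int_{B_8\cap B(x,r)}|\nabla^k\tilde u|\le CEr^{n-n/p}$ for all $x$ and $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta_*=\eps_*$ and $\delta_w=\eps_w+\sum_e|J_{we}|$, the sum being empty when $|w|=m$. By \eqref{poinc}, \eqref{link} and the connectedness of the graph, $u_w$ is within $C\delta_w$ of a single polynomial in the norm of $W^{k,p}(X^w)$. Extend the difference from $X^w$, add the polynomial, and scale back. This gives $F_w\in W^{k,p}(f_w(B_4))$ with
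\[
F_w=u\ \text{ on }f_w(X^w),\qquad\|\nabla^kF_w\|_{L^p(f_w(B_4))}\le C\delta_w .
\]
Likewise let $F_*\in W^{k,p}(B_8)$ be the sum of $P_Yu$ and a bounded extension of $(u-P_Yu)|_Y$. It satisfies
\begin{equation}\label{top}
\|\nabla^iF_*\|_{L^p(B_8)}\le C\big(\|\nabla^iu\|_{L^p(Y)}+\|\nabla^ku\|_{L^p(Y)}\big)\qquad\text{for }0\le i\le k .
\end{equation}

Let $w'$ be the word $w$ without its last letter, and let $\emptyset'=*$. With $\chi_w=\chi\circ f_w^{-1}$ define
\[
\tilde u=F_*+\sum_w\chi_w(F_w-F_{w'}).
\]
The sets $Z_w=f_w(B_4)\setminus\bigcup_ef_{we}(B_4)$ partition $B_4$, and on $Z_w$ the sum telescopes to
\[
\tilde u=F_{w'}+\chi_w(F_w-F_{w'}).
\]
On $U_m\cap Z_w$ we have $F_w=u$, and also $F_{w'}=u$ wherever $\chi_w\ne1$. Outside $B_4$ we have $\tilde u=F_*$. So $\tilde u$ extends $u$.

The function $F_w-F_{w'}$ vanishes on $f_w(T^+)$. Hence \eqref{poinc} and \eqref{compare}, applied on the ball $f_w(B_4)$, control its lower order derivatives, and
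\begin{equation}\label{local}
\|\nabla^k\tilde u\|_{L^p(Z_w)}\le C(\delta_w+\delta_{w'}).
\end{equation}
Summing the $p$-th powers gives (a).

For (b) we may assume $r\le1$ or, after covering $B_8$, $r=1$. By Lemma \ref{jumps}(b), the right-hand side of \eqref{local} is at most $CE$. By H\"older's inequality, each $Z_w$ contributes at most $CE\min\{r,\lambda^{-|w|}\}^{n-n/p}$ to the integral, and $B_8\setminus B_4$ contributes at most $CEr^{n-n/p}$.

Let $j\ge0$ be the first integer with $\lambda^{-j}\le r$. In each generation up to $j$, the ball $B(x,r)$ meets a bounded number of the balls $f_w(B_4)$. Each word has at most $\lambda^{n-1}$ children, so the generations from $j$ onwards contribute at most
\[
CE\sum_{i\ge0}\lambda^{(n-1)i}\lambda^{-(j+i)(n-n/p)}\le CEr^{n-n/p},
\]
because $p>n$.

Suppose that $B(x,r)$ meets some $Z_w$ with $|w|=i\le j-2$. It then contains a point outside all the balls $f_v(B_4)$ with $|v|=i+1$, and $r<\lambda^{-i-1}$. So it misses all the balls $f_v(B_1)$, and thus every $Z_v$ with $|v|\ge i+2$. Hence at most two of the generations below $j$ contribute, and (b) follows.
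\end{proof}

\subsection{Functions with no good extension}

\begin{lemma}\label{bad}
Let $N\in\N$, $m\ge2N$ and $|\kappa_m(p)|\le1/N$. There is a smooth function $u\in W^{k,\infty}(U_m)$, vanishing outside $B_3$, such that $\|\nabla^ku\|^p_{L^p(U_m)}\le CN$, while every extension $\tilde u\in W^{k,p}(B_8)$ of $u$ satisfies $\|\nabla^k\tilde u\|_{L^p(B_8)}^p\ge N^p/C$.
\end{lemma}

\begin{proof}
Let $\Psi=x_1^{k-1}$ on $\Gamma^+$ and $\Psi=0$ on $\Gamma^-$. On a pattern $G$, let $\Pi$ be the function that equals $\Pi_a$ on $G_a$. By \eqref{flex}, $\Pi=\Psi$ outside $B_1$, and for each edge $e=(a,b)$
\[
\Pi\circ f_e=\Pi_a\circ f_e+\theta_e\lambda^{1-k}\Psi\qquad\text{on }\Gamma\cap B_4 .
\]
We define locally polynomial functions $\Psi_j$ on $V_j\cap B_4$, starting from $\Psi_0=\Psi$. Suppose that for each $|w|=j$
\[
\Psi_j\circ f_w=Q_w+\gamma_w\Psi\quad\text{on }\Gamma\cap B_4,\qquad Q_w\in\Pol,\ \gamma_w\in\R .
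\]
Put $\Psi_{j+1}\circ f_w=Q_w+\gamma_w\Pi$ on $G\cap B_4$, and $\Psi_{j+1}=\Psi_j$ elsewhere. Then $\Psi_{j+1}$ has the same form, with $\gamma_{we}=\theta_e\lambda^{1-k}\gamma_w$. So $\mu_w:=\lambda^{|w|\sigma}\gamma_w$ is the product of the numbers $\mu_e$ over the letters of $w$. By \eqref{prod},
\begin{equation}\label{critical}
C^{-1}\le\sum_{|w|=j}|\mu_w|^p\le C\qquad\text{for }j\le2N .
\end{equation}

Define $v_j$ on $U_m\cap B_4$ by
\[
v_j\circ f_w=Q_w+\gamma_w(1-\chi)\Psi\qquad\text{for }|w|=j,
\]
and by $v_j=\Psi_j$ outside the balls $f_w(B_4)$. Here $(1-\chi)\Psi$ is understood to be zero on $B_2$. Since $U_m$ and $V_j$ agree outside the balls $f_w(B_1)$, the function $v_j$ is well defined and smooth. Its derivatives of order $k$ vanish outside the annuli $f_w(B_3\setminus B_2)$, $|w|=j$. By \eqref{critical} their $L^p$-norm is at most $C$. The annuli of different generations are disjoint. Let
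\[
u=\sum_{j=0}^{N-1}(v_{N+j}-v_j).
\]
All the $v_j$ equal $\Psi$ outside $B_3$, so $u$ extends by zero to $U_m$, and $\|\nabla^ku\|_{L^p(U_m)}^p\le CN$.

Now let $|w|=N$. For $j<N$ the function $v_j$ is a single polynomial on $U_m\cap f_w(B_4)$. For $j\ge N$ it equals $\Psi_N$ on $f_w(\Gamma\cap(B_4\setminus\overline B_3))$. So on $\Gamma\cap(B_4\setminus\overline B_3)$ the function $u_w$ is a polynomial plus $N\mu_w\Psi$. Applying \eqref{compare} on $B_4$ to the two components of this set, we find that every extension satisfies
\[
N|\mu_w|\le C\|\nabla^k\tilde u\|_{L^p(f_w(B_4))}.
\]
These balls are disjoint, and \eqref{critical} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $u\in W^{k,p}(\Omega)$. Apply Lemma \ref{fill} in each ball $g_m(B_8)$; its estimates are invariant under scaling. This gives an extension $\tilde u\in W^{k,p}_{\mathrm{loc}}(\Omega_0)$ of $u$.

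(i) If $p\notin\Sp$, then $|\kappa_m(p)|\ge\operatorname{dist}(p,\Sp)$ for all $m$, by \eqref{kappa}. Lemmas \ref{jumps}(a) and \ref{fill}(a) show that $\nabla^k\tilde u\in L^p(\Omega_0)$. As $\Omega_0$ is a ball, $\tilde u$ belongs to $W^{k,p}(\Omega_0)$ and extends to $\R^n$.

Let $p\in\Sp$, and suppose that $\Omega$ is a $W^{k,p}$-extension domain. By \eqref{poinc}, every $v\in W^{k,p}(\Omega)$ then has an extension $\tilde v$ with $\|\nabla^k\tilde v\|_{L^p(\R^n)}\le C\|\nabla^kv\|_{L^p(\Omega)}$. Given $N$, the choice of the $q_m$ and \eqref{kappa} provide $m\ge2N$ with $|\kappa_m(p)|\le1/N$. Transfer the function of Lemma \ref{bad} to $g_m(U_m)$ and extend it by zero to $\Omega$. We get $N^p\le CN$ for all $N$, which is impossible.

(ii) Let $u_l$ be obtained from $u$ by replacing it in $g_m(U_m)$, for every $m\ge l$, by the rescaled function $F_*$ from the proof of Lemma \ref{fill}. The radii of the balls are less than $1$, so \eqref{top} bounds the $W^{k,p}(g_m(B_8))$-norm of $F_*$ by $C\|u\|_{W^{k,p}(g_m(Y))}$. Hence $u_l\to u$ in $W^{k,p}(\Omega)$. Filling the remaining finitely many balls by Lemma \ref{fill} extends $u_l$ to a function in $W^{k,p}(\Omega_0)$. So $u_l$, and therefore $u$, lies in the closure of $C_0^\infty(\R^n)$.

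Let $p>n$. A ball of radius $r$ meets a bounded number of the balls $g_m(B_8)$ with radius at least $r$, and the radii of the others form a geometric sequence. So Lemma \ref{fill}(b), together with H\"older's inequality outside these balls, gives
\[
\int_{\Omega_0\cap B(x,r)}|\nabla^k\tilde u|\le Cr^{n-n/p}\|\nabla^ku\|_{L^p(\Omega)}
\]
for all $x$ and $r$. By Morrey's Dirichlet growth theorem \cite[Section 7.9]{GT}, $\nabla^{k-1}\tilde u$ is H\"older continuous with exponent $1-n/p$ on the ball $\Omega_0$. Thus $\tilde u$ extends to a function in $C^{k-1,1-n/p}(\R^n)$.

(iii) By Lemmas \ref{jumps}(c) and \ref{fill}(a), the first argument in (i) applies to $\hat\Omega$ for every $p$. Lemma \ref{bilip} completes the proof.
\end{proof}

\end{document}
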